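\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Slides away from an invariant surface]{Slides away from an invariant incompressible surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Neofytidis and Wang that a homeomorphism of a reducible 3-manifold can be made to permute the prime summands by slides and isotopies fixing an invariant incompressible surface. The proof removes the surface, and then adds and deletes spheres one at a time. It uses neither the statement nor the proof of the generation theorem for the mapping class group. We also show that the normalisation with which the original proof begins is necessary and cannot always be achieved, and we recover the application to Anosov tori without it.
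\end{abstract}

\maketitle

\section{Introduction}

A connected 3-manifold is \emph{irreducible} if each of its 2-spheres is the boundary of a ball. A closed oriented connected surface $F\neq S^2$ in a 3-manifold is \emph{incompressible} if it is $\pi_1$-injective. Every closed oriented connected 3-manifold has a Kneser--Milnor decomposition
$$M=M_1\#\cdots\#M_n\#(\#_m S^1\times S^2)$$
with irreducible $M_i$. We realise it by attaching the summands to a punctured 3-sphere $W\subset M$, and put $\Sigma=\partial W$. This determines four types of homeomorphisms, recalled in Section \ref{s:splittings}: (1) those preserving summands, (2) interchanges, (3) spins, and (4) slides. That they generate the mapping class group was announced by C\'esar de S\'a and Rourke \cite{CR}. McCullough's proof, which builds on an argument of Scharlemann \cite[Appendix A]{Bon}, gives the following form.

\begin{theorem}[{\cite[pp.~69--71]{Mc}}]\label{t:Mc}
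Every orientation-preserving homeomorphism $f$ of $M$ satisfies
$$hf=g_3g_2g_1$$
for some product $h$ of slides and isotopies and some products $g_k$ of homeomorphisms of type $k$.
\end{theorem}

Neofytidis and Wang showed that $h$ need not move an invariant incompressible surface. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.3]{NW}}]\label{t:main}
Let $f$ be an orientation-preserving homeomorphism of a closed oriented connected 3-manifold $M$, and let $F=f(F)$ be an incompressible surface, disjoint from $\Sigma$. Then Theorem \ref{t:Mc} holds with every slide and isotopy in $h$ supported in $M-F$. In particular, $h$ is the identity on $F$.
\end{theorem}

In \cite{NW} the condition $F\cap\Sigma=\emptyset$ is not part of the statement; it is a normalisation made in the first step of the proof. We state it because the theorem is false without it. Indeed, the conclusion holds for all $f$ preserving $F$ \emph{if and only if} $F\cap\Sigma=\emptyset$, and some incompressible surfaces meet every choice of $\Sigma$ (Section \ref{s:example}). Our argument applies to those surfaces too. It yields the following version of \cite[Corollary 1.4]{NW}, in which the summand containing $F$ may have more than one puncture.

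\begin{corollary}\label{c:summand}
For any incompressible surface $F\subset M$ there is a finite union $\Delta\subset M-F$ of disjoint spheres, cutting $M$ into punctured irreducible manifolds, with the following property. If $f$ is a homeomorphism of $M$ with $f(F)=F$, then $hf(\Delta)=\Delta$ for some product $h$ of compactly supported slides and isotopies of the components of $M-F$. The piece containing $F$ is a punctured prime summand of $M$, and $hf$ preserves it.
\end{corollary}

The motivation in \cite{NW} came from dynamics; see also \cite{MN}. A torus $T\subset M$ is an \emph{Anosov torus} if some diffeomorphism of $M$ preserves $T$ and acts hyperbolically on $\pi_1(T)$. F.~Rodriguez Hertz, M.~Rodriguez Hertz and Ures proved the next theorem for irreducible manifolds \cite[Theorem 1.1]{HHU} and asked about the reducible case. Corollary \ref{c:summand} suffices for the answer given in \cite{NW}.

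\begin{theorem}[{\cite[Theorem 1.6]{NW}}]\label{t:Anosov}
There is an Anosov torus in $M$ exactly when some prime summand of $M$ is a torus bundle over the circle whose monodromy is $id$, $-id$ or hyperbolic.
\end{theorem}

The proof of Theorem \ref{t:main} in \cite{NW} goes through the Scharlemann--McCullough argument. It removes the circles of $\Sigma\cap f(\Sigma)$ by isotopies and by slides along specially chosen arcs, with cases according to the location of an innermost disc and the kind of sphere it meets, and checks that every move avoids $F$. Here we work in $M-F$ from the start, so that no such check arises. Moreover, we never use a slide to remove a circle. Circles are removed by ordinary surgery on an auxiliary system of spheres, and slides enter only when one disjoint sphere is added to that system or deleted from it. No sliding arc has to be found, and the location of the innermost disc plays no role.

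The ingredients have the following origins. The surgery is the one in the proof of Milnor's uniqueness theorem \cite{Mi}, as arranged by Hatcher \cite[Theorem 1.5]{Hat}. Lemma \ref{l:exchange} is a point-pushing argument in the manner of Birman \cite{Bi}. Sphere systems ordered by inclusion, together with framed configurations, underlie the much deeper work of Boyd, Bregman and Steinebrunner \cite{BBS1,BBS2}. For compact manifolds, the statement of Proposition \ref{p:unique} is in substance due to Scharlemann and McCullough; see also \cite{CO}. The closest precedent for removing $F$ is \cite[Section 1]{Mc2}, where slides fixing the boundary are used to make a summand invariant. We do not assume any of these results on slides or sphere systems.

\subsection*{Outline}
Section \ref{s:splittings} fixes the terminology and lists the standard facts that we use. Section \ref{s:proof} contains the proofs of Theorem \ref{t:main}, Corollary \ref{c:summand} and Theorem \ref{t:Anosov}. Section \ref{s:example}, which the proofs do not need, discusses the condition $F\cap\Sigma=\emptyset$.

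\section{Splittings and homeomorphisms of reducible 3-manifolds}\label{s:splittings}

Manifolds and submanifolds are smooth. Isotopies are ambient, start at the identity and have compact support; we use the same word for their end maps. Let $N$ be an oriented connected 3-manifold without boundary, possibly non-compact.

A \emph{system} is a finite union $\Delta\subset N$ of disjoint spheres. Its \emph{pieces} are the components of $N$ cut along $\Delta$. From a piece $Y$ we obtain $\hat Y$ by gluing a ball, called a \emph{cap}, to each boundary sphere. The system is \emph{complete} if every $\hat Y$ is irreducible. Adding a disjoint sphere to a complete system merely splits off a punctured $S^3$, so the system stays complete.

A \emph{splitting} of $N$ is a set $\Phi=\{P_1,\dots,P_n,R_1,\dots,R_m\}$ of disjoint closed subsets such that
\begin{itemize}
\item each $P_i$ is a 3-dimensional submanifold bounded by one sphere, with $\hat P_i$ irreducible and different from $S^3$;
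\item each $R_j$ is a sphere;
\item cutting $N-\bigcup\inte P_i$ along the $R_j$ gives a single punctured 3-sphere $V$.
\end{itemize}
The spheres $\partial P_i$ and $R_j$ form a complete system. The prime decomposition of $M$ is given by a splitting with $\hat P_i=M_i$, and $W$ is what remains of $V$ when each $R_j$ is thickened to a \emph{handle} $R_j\times I$. The four types of orientation-preserving homeomorphisms in \cite{Mc} are as follows.

\medskip
\emph{1. Homeomorphisms preserving summands} are the identity on $W$.

\smallskip
\emph{2. Interchanges} preserve $W$ and swap two handles, or two $P_i$ that are homeomorphic as oriented manifolds. They fix the other summands.

\smallskip
\emph{3. Spins} preserve $W$ and swap the two ends of one handle. They fix the other summands.

\smallskip
\emph{4. Slides} are defined for any splitting $\Phi$ of any $N$. Remove the interior of one $P_i$, or cut along one $R_j$, and attach a cap to one resulting boundary sphere. Take an isotopy of the interior of this manifold which carries the cap around a loop, possibly rotating it, and ends with the identity on the cap. Its end map induces a compactly supported diffeomorphism of $N$ fixing that $P_i$ or $R_j$. This is a slide. (Sliding a side of $R_j$ is the same as sliding an end of its handle, up to isotopies that shrink the handle.)

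\medskip
Let $G(\Phi)$ be the group generated by the slides of $\Phi$ and the smooth isotopies of $N$. The splittings $h(\Phi)$ with $h\in G(\Phi)$ are called \emph{equivalent} to $\Phi$. This is an equivalence relation, because $G(h(\Phi))=hG(\Phi)h^{-1}=G(\Phi)$.

We use four standard facts. The last two serve only to pass between homeomorphisms and splittings.
\begin{itemize}
\item[(A)] Every sphere in $S^3$ bounds a ball on each side (Alexander; see \cite[Theorem 1.1]{Hat}). Hence a sphere in $S^2\times(0,1)$ separating the two ends is isotopic to a level sphere.
\item[(B)] Let $E$ be a finite disjoint union of balls in a 3-manifold $Z$ without boundary. The restriction map $\Diff_c(Z)\to\Emb(E,Z)$ is a fibration, and taking derivatives at the centres is a weak homotopy equivalence from $\Emb(E,Z)$ to the space of framed configurations of points. In particular, for $Z$ oriented and connected, any two orientation-preserving embeddings of $E$ are isotopic (the disc theorem). See \cite{Ce,Pa}.
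\item[(C)] A homeomorphism between 3-manifolds without boundary can be made a diffeomorphism near any given compact set by a compactly supported topological isotopy, and homeomorphic 3-manifolds are diffeomorphic \cite{Ham,Mu}.
\item[(D)] An orientation-preserving homeomorphism of a punctured 3-sphere that preserves each boundary sphere is isotopic to the identity, the boundary being allowed to move (see \cite{Mc}).
\end{itemize}

\section{Adding and deleting spheres}\label{s:proof}

Everything follows from one statement, which mentions neither $f$ nor $F$.

\begin{proposition}\label{p:unique}
Any two splittings of $N$ are equivalent.
\end{proposition}

The slides are all supplied by the next lemma. For a member $K$ of a splitting $\Phi$, cut $N$ along the spheres of all the other members, and let $X_K$ be the piece containing $K$. Thus $\hat X_K\cong\hat P_i$ if $K=P_i$, and $\hat X_K\cong S^1\times S^2$ if $K=R_j$. In both cases $\hat X_K-K$ is connected.

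\begin{lemma}\label{l:exchange}
If $K'\subset\inte X_K$ is isotopic to $K$ in $\hat X_K$, then replacing $K$ by $K'$ gives a splitting equivalent to $\Phi$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be an isotopy of $\hat X_K$ with $\varphi_1(K)=K'$, and let $E$ be the union of the caps. Both $E$ and $\varphi_1(E)$ lie in the connected manifold $\hat X_K-K'$. By the disc theorem we may prolong the isotopy, without moving $K'$, so that $\varphi_1$ is the identity on $E$. The centres of the caps now trace framed loops. In dimension three these are disjoint after a perturbation, so they can be traversed one at a time. By (B), $\varphi_1$ is therefore isotopic rel $E$ to a product of maps, each of which carries one cap around a loop in the complement of the others. Restricted to $X_K$ and extended to $N$ by the identity, these maps are slides. So $\varphi_1$ induces an element of $G(\Phi)$ which takes $K$ to $K'$ and fixes the other members.
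\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Suppose that a member $P_i$ of a splitting lies in the interior of a piece $Y$ of a complete system. Since $\hat Y$ is irreducible and $P_i$ is not a ball, $\hat Y-\inte P_i$ is a ball. By (A) it follows that
\begin{equation}\label{e:one}
\hat Y\not\cong S^3,\quad\text{and $Y$ contains no $P_k$ with $k\neq i$.}
\end{equation}

Say that a system \emph{fits} a splitting if it contains every $R_j$ and misses every $P_i$. Fix an equivalence class of splittings, and call a system \emph{good} if it is complete and fits a splitting in that class. Good systems exist: take the $R_j$ together with copies of the $\partial P_i$ pushed into $V$. In Steps 1 and 2, $\Delta$ is a good system and $\Phi$ is a splitting in the class that it fits.

\medskip
\emph{Step 1. If $S$ is a sphere disjoint from $\Delta$, then $\Delta\cup S$ is good.}

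By \eqref{e:one}, $S$ meets at most one $P_i$. If it meets none, we keep $\Phi$. Suppose it meets $P=P_i$. Then the spheres of $\Delta\cup S$ other than the $R_j$ lie in $X_P$, and they bound balls in the irreducible manifold $\hat X_P$. As $\hat X_P\not\cong S^3$, any two among these balls and the caps are nested or disjoint. Join the maximal ones by arcs and thicken, to obtain one ball $B$ containing them all in its interior. By the disc theorem, $B$ is isotopic to the ball $\hat X_P-\inte P$. So Lemma \ref{l:exchange} lets us replace $P$ by $\hat X_P-\inte B$, and $\Delta\cup S$ fits the new splitting.

\medskip
\emph{Step 2. If $S$ is a sphere of $\Delta$ and $\Delta-S$ is complete, then $\Delta-S$ is good.}

We keep $\Phi$ unless $S$ is some $R_j$. In that case some sphere $R\subset\inte V$ of $\Delta-S$ separates the two copies of $S$ in $\partial V$. Otherwise, since every sphere in $V$ separates, an arc in $V$ would join these copies and miss $\Delta-S$; then $S$ would be a non-separating sphere in a piece of $\Delta-S$, contrary to completeness. By (A), $R$ is isotopic to $S$ in $\hat X_S\cong S^1\times S^2$. So Lemma \ref{l:exchange} lets us replace $S$ by $R$, and $\Delta-S$ fits the new splitting.

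\medskip
\emph{Step 3. Every complete system $\Delta^*$ is good.}

Isotopies preserve goodness, so we can choose a good system $\Delta$ transverse to $\Delta^*$ with the fewest circles of intersection. If there are any, take an innermost disc $D\subset\Delta^*$, with boundary on a sphere $S$ of $\Delta$. Surgery along $D$ on a parallel copy of $S$ gives two spheres $S'$ and $S''$, disjoint from $\Delta$, which cobound with $S$ a three-times punctured 3-sphere. By Step 1, $\Delta\cup S'\cup S''$ is good. Deleting $S$ from it only adds a puncture to the piece on the other side of $S$. So $(\Delta-S)\cup S'\cup S''$ is complete, and good by Step 2. It meets $\Delta^*$ in fewer circles, a contradiction. Hence $\Delta\cap\Delta^*=\emptyset$. Now add the spheres of $\Delta^*$ by Step 1, and delete those of $\Delta$ by Step 2.

\medskip
Finally, let $\Phi^*=\{P_k^*,R_l^*\}$ be any splitting. By Step 3, its system of spheres fits some $\Phi$ in our class. Each $R_j$ is non-separating, so it is one of the $R_l^*$. By \eqref{e:one}, each $P_i$ lies inside some $P_k^*$, and no two lie in the same one. Since $\hat P_k^*-\inte P_i$ is a ball, $P_k^*-\inte P_i\cong S^2\times I$. After an isotopy across these shells we have $\Phi\subset\Phi^*$. Any further member of $\Phi^*$ would lie in the punctured 3-sphere $V$ of $\Phi$. By (A) it cannot be a $P_k^*$, and it cannot be an $R_l^*$, which would disconnect $V$. Thus $\Phi^*=\Phi$.
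\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $M$ is irreducible, there is nothing to decompose and we take $h=id$. So let $M$ be reducible. As $F$ misses $\Sigma$, and $W$ and the handles are simply connected, we may suppose that $F\subset\inte P_1$. A ball in $\hat P_1$ cannot contain $F$, so the components of $\hat P_1-F$ are irreducible. Let $N$ be the component of $M-F$ containing $W$. Replacing $P_1$ by $P_1\cap N$ turns the splitting of $M$ into a splitting $\Phi$ of $N$. Since $N$ is reducible, while the other component of $M-F$, if there is one, is irreducible, we have $f(N)=N$.

By (C), after an isotopy of $N$ the map $f$ is a diffeomorphism near $W$ and the handles, and $f(\Phi)$ is a splitting. Proposition \ref{p:unique} carries $f(\Phi)$ back to $\Phi$, and uniqueness of tubular neighbourhoods then matches up the handles. We obtain a product $h$ of slides of $\Phi$ and isotopies of $N$ with
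$$hf(W)=W.$$
Each factor has compact support in $N$, so it extends by the identity to a slide or an isotopy of $M$ supported in $M-F$.

Choose a product $g_2$ of interchanges and a product $g_3$ of spins so that $g_3g_2$ permutes the components of $\partial W$ as $hf$ does. By (D), after composing $h$ with an isotopy supported in a neighbourhood of $W$ that misses $F$, we have $hf=g_3g_2$ on $W$. Then $g_1=(g_3g_2)^{-1}hf$ is of type 1.
\end{proof}

With $N=M$, the last two paragraphs also prove Theorem \ref{t:Mc}.

\begin{proof}[Proof of Corollary \ref{c:summand}]
Each component of $M-F$ is the interior of a compact 3-manifold, whose prime decomposition provides a splitting. Let $\Delta$ consist of the spheres of these splittings. After smoothing by (C), $f$ takes the splitting of each component to a splitting of the image component. Applying Proposition \ref{p:unique} in each component gives $h$ with $hf(\Delta)=\Delta$. As $hf(F)=F$, the piece $Y$ of $M$ containing $F$ is preserved.

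The other pieces of $M$ are irreducible once capped, and so are the components of $\hat Y-F$. Gluing irreducible manifolds along an incompressible surface gives an irreducible manifold, so $\hat Y$ is irreducible. It is not simply connected, and $M$ is the connected sum of the capped pieces and copies of $S^1\times S^2$. Hence $\hat Y$ is a prime summand of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Anosov}]
Let $T$ be an Anosov torus for a diffeomorphism $f$. It is incompressible by \cite{HHU2}, so Corollary \ref{c:summand} applies. No smoothing is needed, so $hf$ is a diffeomorphism. Its restriction to the piece $Y$ containing $T$ extends over the caps, and agrees with $f$ on $T$. Thus $T$ is an Anosov torus in the irreducible summand $\hat Y$, which is one of the listed bundles by \cite[Theorem 1.1]{HHU}. Conversely, these bundles contain Anosov tori, and so does any connected sum with one of them \cite[Theorem 1.1 and Remark 2.6]{HHU}.
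\end{proof}

\section{Surfaces that meet the decomposing spheres}\label{s:example}

Homeomorphisms of types 1--3 preserve $\Sigma$. So if $f(F)=F$ and $hf=g_3g_2g_1$ with $h|_F=id$, then
\begin{equation}\label{e:inv}
f(F\cap\Sigma)=F\cap\Sigma.
\end{equation}
The orientation-preserving homeomorphisms of $M$ that preserve $F$ act transitively on $F$, and $F\not\subset\Sigma$. Hence \eqref{e:inv} holds for all of them only if $F\cap\Sigma=\emptyset$. The next example shows that changing $\Sigma$, or equivalently moving $F$ and conjugating $f$, does not always help.

\begin{example}
Let $A$ be the exterior of a non-trivial knot in $S^3$, and let $M$ be the double of $A\#\mathbb{RP}^3$ along its boundary torus $F$. Then $F$ is incompressible, and both components of $M-F$ are reducible. If $F$ missed $\Sigma$, one of them would be irreducible, by the first paragraph of the proof of Theorem \ref{t:main}. So for every choice of $\Sigma$, the set $F\cap\Sigma$ is a non-empty proper closed subset of $F$. In particular, $F$ cannot be isotoped into a once-punctured prime summand.

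Let $f$ be a diffeomorphism, supported in a product neighbourhood of $F$, which restricts to a translation of $F$ with dense orbits. Then \eqref{e:inv} fails for every $\Sigma$. Thus no factorisation $hf=g_3g_2g_1$ has $h|_F=id$. Corollary \ref{c:summand} still applies, and places $F$ in a twice-punctured copy of the double of $A$.
\end{example}

\begin{thebibliography}{HHU2}

\bibitem[Bi]{Bi} J. S. Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. \textbf{22} (1969), 213--238.

\bibitem[Bon]{Bon} F. Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem[BBS1]{BBS1} R. Boyd, C. Bregman and J. Steinebrunner, \emph{Moduli spaces of 3-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[BBS2]{BBS2} R. Boyd, C. Bregman and J. Steinebrunner, \emph{The prime decomposition fibre sequence for moduli spaces of reducible 3-manifolds}, arXiv:2604.02099.

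\bibitem[CO]{CO} L. N. Carvalho and U. Oertel, \emph{A classification of automorphisms of compact 3-manifolds}, arXiv:math/0510610.

\bibitem[Ce]{Ce} J. Cerf, \emph{Topologie de certains espaces de plongements}, Bull. Soc. Math. France \textbf{89} (1961), 227--380.

\bibitem[CR]{CR} E. C\'esar de S\'a and C. Rourke, \emph{The homotopy type of homeomorphisms of 3-manifolds}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 251--254.

\bibitem[Ham]{Ham} A. J. S. Hamilton, \emph{The triangulation of 3-manifolds}, Quart. J. Math. Oxford (2) \textbf{27} (1976), 63--70.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}, available from the author's web page.

\bibitem[MN]{MN} J. F. Manning and C. Neofytidis, \emph{Pseudo-Anosov surfaces and dynamics in 3-manifolds}, arXiv:2503.02873.

\bibitem[Mc]{Mc} D. McCullough, \emph{Mappings of reducible 3-manifolds}, Geometric and algebraic topology, Banach Center Publ. \textbf{18}, PWN, Warsaw, 1986, 61--76.

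\bibitem[Mc2]{Mc2} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. \textbf{6} (2006), 1331--1340.

\bibitem[Mi]{Mi} J. Milnor, \emph{A unique decomposition theorem for 3-manifolds}, Amer. J. Math. \textbf{84} (1962), 1--7.

\bibitem[Mu]{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem[NW]{NW} C. Neofytidis and S. Wang, \emph{Invariant incompressible surfaces in reducible 3-manifolds}, arXiv:1701.06197.

\bibitem[Pa]{Pa} R. S. Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[HHU]{HHU} F. Rodriguez Hertz, M. Rodriguez Hertz and R. Ures, \emph{Tori with hyperbolic dynamics in 3-manifolds}, J. Mod. Dyn. \textbf{5} (2011), 185--202.

\bibitem[HHU2]{HHU2} F. Rodriguez Hertz, M. Rodriguez Hertz and R. Ures, \emph{Partial hyperbolicity and ergodicity in dimension three}, J. Mod. Dyn. \textbf{2} (2008), 187--208.

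\end{thebibliography}

\end{document}
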